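\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\join}[2]{\langle #1, #2 \rangle}

\begin{document}
\title{Convex relations and the dimension of $Y$-meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glick and Pylyavskyy determined the dimensions in which the generalized pentagram map attached to a $Y$-pin exists. We give a short proof of their theorem that treats all $Y$-pins at once. The affine relation among the four points of the pin stops the growth of a chain of subspaces, which bounds the dimension. The same relation, read as a polynomial in one variable, produces an explicit $Y$-mesh in every admissible dimension. These meshes also verify a conjecture of Glick and Pylyavskyy on the spans of fractals.
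\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{secintro}
The pentagram map of R. Schwartz \cite{S1} replaces a plane polygon by the polygon cut out by its shortest diagonals. Several frameworks now contain it along with its higher dimensional relatives:
\begin{itemize}
\item M. Glick and P. Pylyavskyy \cite{GP} introduced $Y$-meshes, which cover the maps of M. Gekhtman, M. Shapiro, S. Tabachnikov, and A. Vainshtein \cite{GSTV} and many of those of B. Khesin and F. Soloviev \cite{KS1,KS2}.
\item A. Izosimov \cite{I} described a family of such maps by refactorization of difference operators.
\item N. Affolter, T. George, Glick, Pylyavskyy, and S. Ramassamy developed vector-relation configurations and triple crossing diagram maps in \cite{AGPR,AGR,AGGR}.
\end{itemize}
Our subject is the main geometric theorem of \cite{GP}, which says in which dimensions the maps of the first framework exist. We start with the definitions from that paper.

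\begin{defin}
A \emph{$Y$-pin} is a set $S=\{a,b,c,d\}$ of four points of $\Z^2$ whose differences generate $\Z^2$ and whose second coordinates satisfy $a_2\leq b_2<c_2\leq d_2$. We write $D(S)+1$ for twice the area of its convex hull.
\end{defin}

\begin{defin}
For $D\geq 2$, a \emph{$Y$-mesh} of type $S$ and dimension $D$ consists of points $P_r$ and lines $L_r$, indexed by $r\in\Z^2$ and spanning $\RP^D$, such that for every $r$
\begin{itemize}
\item the four points $P_{r+s}$, $s\in S$, are distinct and lie on $L_r$, and
\item the four lines $L_{r-s}$, $s\in S$, are distinct.
\end{itemize}
\end{defin}

Each row $A^{(j)}=(P_{i,j})_{i\in\Z}$ of a grid of points is an infinite polygon.

\begin{defin}
Let $X$ be a variety of $m$-tuples of infinite polygons in $\RP^D$, taken up to projective equivalence, whose generic member spans $\RP^D$. Let $F:X\to X$ be a birational map of the form
\begin{displaymath}
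F(A^{(1)},\ldots,A^{(m)})=(A^{(2)},\ldots,A^{(m+1)}),
\end{displaymath}
so that iterating $F$ and $F^{-1}$ fills in a grid $(P_r)_{r\in\Z^2}$. Then $F$ is an \emph{$S$-map} of dimension $D$ and order $m$ if, for generic initial data and all $r$, the points $P_{r+s}$, $s\in S$, are distinct and collinear.
\end{defin}

\begin{thm}[{\cite[Theorem 1.8]{GP}}] \label{thmmain}
The following hold for every $Y$-pin $S$.
\begin{enumerate}
\item For each $D$ with $2\leq D\leq D(S)$ there is an $S$-map of dimension $D$ and order $d_2-a_2$.
\item There is no $Y$-mesh of type $S$ and dimension $D>D(S)$.
\end{enumerate}
\end{thm}

The proof in \cite{GP}, which is the only earlier one we know, sweeps a finite region along a strip of $\Z^2$. The region, together with two matchings and two linear orders, must satisfy seven axioms. These data are built and checked separately for three shapes of $S$, and the lattice points of the region are then counted by an averaging argument.

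We replace this construction and the count by two uses of the relation
\begin{displaymath}
\sum_{s\in S} n_s^+s=\sum_{s\in S} n_s^-s
\end{displaymath}
among the points of the pin, which has $M=D(S)+1$ summands on each side. First, the span of the points indexed by $k$-fold sums of elements of $S$ gains at most one dimension with each increase of $k$, and the relation forces it to stop growing at $k=M-1$. This gives part (2). Second, replacing each $s$ by a linear polynomial and sums by products turns the relation into a polynomial of degree $M$. Its factors give explicit $Y$-meshes in all dimensions from $2$ to $M-1$, and one example per dimension is enough for part (1). Neither step depends on the shape of $S$. In particular, pins with three collinear points need no special care.

\begin{rmk}
The $S$-map we obtain is the one defined in \cite{GP}. Lemmas \ref{lemprop} and \ref{lemarea} are elementary facts from that paper, which we reprove. The sets of $k$-fold sums are the \emph{fractals} of \cite[Section 7]{GP}, where their growth is bounded under a genericity hypothesis. Our examples adapt a standard device: on the $A_3$ root lattice a $Y$-mesh becomes a Desargues map in the sense of A. Doliwa \cite{D}, and products of linear factors in a spectral parameter are the simplest solutions of the associated Hirota--Miwa linear problem \cite{M}. That $M$ should be the degree is suggested by Kouchnirenko's theorem \cite{K}. No result of these papers is assumed below. The cluster description \cite[Theorem 1.6]{GP} is a separate matter which we do not revisit.
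\end{rmk}

Section \ref{secmap} defines the map and reduces part (1) to the existence of one $Y$-mesh. Section \ref{secrel} records the relation, and Section \ref{secreal} proves Theorem \ref{thmmain}. Section \ref{secirr} shows that the domain of the map is irreducible, so that its generic behavior is unambiguous.

\section{The $S$-map} \label{secmap}
Suppose $2\leq D\leq D(S)$. Put $m=d_2-a_2$ and $R=\Z\times\{1,\ldots,m\}$. A \emph{stencil} is a subset of $R$ of one of the forms
\begin{displaymath}
r+\{a,b,c\},\qquad r+\{b,c,d\},\qquad r+\{a+c,\,b+c,\,a+d,\,b+d\}.
\end{displaymath}
The last set has four elements, as otherwise $S$ would be a parallelogram of area $1$ and $D(S)$ would be $1$. Let $X$ be the space of arrays $A=(P_r)_{r\in R}$ in $\RP^D$ in which each stencil indexes a circuit, meaning three distinct collinear points, or four coplanar points with no three collinear. This is the space studied in \cite[Section 5]{GP}. The map we define commutes with projective transformations, so we leave the quotient by them implicit.

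A \emph{polynomial} on $X$ is a polynomial in the homogeneous coordinates of finitely many vertices which is homogeneous in each vertex. A property holds for \emph{generic} $A\in X$ if it follows from the nonvanishing of countably many polynomials, none of which is identically zero on $X$. We allow countably many because there are infinitely many vertices and iterates.

In a $Y$-mesh, $P_{r+c+d}$ is the intersection of $L_{r+c}$ and $L_{r+d}$, and $P_{r+a+b}$ is the intersection of $L_{r+a}$ and $L_{r+b}$. Thus
\begin{align}
P_{r+c+d}&=\join{P_{r+a+c}}{P_{r+b+c}}\cap\join{P_{r+a+d}}{P_{r+b+d}}, \label{eqF}\\
P_{r+a+b}&=\join{P_{r+a+c}}{P_{r+a+d}}\cap\join{P_{r+b+c}}{P_{r+b+d}}, \label{eqG}
\end{align}
where angle brackets denote span. The four points on the right of \eqref{eqF} lie in pairs on two distinct lines and differ from their intersection, so they form a circuit. Hence any $m$ consecutive rows of a $Y$-mesh give an element of $X$. Formula \eqref{eqF} computes the next row from these $m$ rows, and \eqref{eqG} computes the previous one. Let $F$ and $G$ be the resulting forward and backward shifts.

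Call an array of points on $N\geq m$ consecutive rows \emph{flat} if for every $r$
\begin{itemize}
\item[(L)] those of the points $P_{r+s}$, $s\in S$, that are defined are collinear, and
\item[(P)] $P_{r+a+c},P_{r+b+c},P_{r+a+d},P_{r+b+d}$ are coplanar if all are defined.
\end{itemize}
Elements of $X$ are flat, because $r+a$ and $r+d$ cannot both lie in $R$.

\begin{lem} \label{lemprop}
Take a flat array in which $P_{r+s}\neq P_{r+s'}$ whenever $s\neq s'$ and both are defined. Add a row on top, each new point being common to the two lines in \eqref{eqF}. Then the result is flat. The same holds for a row added at the bottom using \eqref{eqG}.
\end{lem}

\begin{proof}
A new instance of (L) with at least three points has $r+c$ or $r+d$ in the new row, and then $r+a$ and $r+b$ are in old rows. Each of $P_{r+c},P_{r+d}$ that is defined lies on $\join{P_{r+a}}{P_{r+b}}$: by construction if it is new, and by (L) if it is old. So (L) persists.

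A new instance of (P) has $r+b+d$ in the new row, so $P_{r+a+b}$, which is $m$ rows lower, is defined. By (L) at $r+a$ and at $r+b$, the four points lie on two lines through $P_{r+a+b}$. So (P) persists. The last statement follows by negating all indices and replacing $(a,b,c,d)$ by $(-d,-c,-b,-a)$.
\end{proof}

\begin{prop} \label{propreduce}
Suppose that some $Y$-mesh of type $S$ and dimension $D$ exists. Then a generic $A\in X$ extends to such a $Y$-mesh, and $F$ is an $S$-map of dimension $D$ and order $m$.
\end{prop}

\begin{proof}
Let $P^*$ be the given mesh and $A^*\in X$ its restriction to $R$. For linearly dependent vectors $u_1,\ldots,u_4$ and an alternating trilinear form $\omega$, Cramer's rule gives
\begin{equation} \label{eqcramer}
\omega(u_2,u_3,u_4)u_1-\omega(u_1,u_3,u_4)u_2=\omega(u_1,u_2,u_3)u_4-\omega(u_1,u_2,u_4)u_3.
\end{equation}
If nonzero, this vector represents a common point of $\join{u_1}{u_2}$ and $\join{u_3}{u_4}$. For a circuit it is nonzero for suitable $\omega$.

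Starting from vectors representing $A\in X$, add rows alternately on top and at the bottom. Compute each intersection in \eqref{eqF} and \eqref{eqG} by the left side of \eqref{eqcramer}, with a form $\omega$ chosen so that the result is nonzero when $A=A^*$. We obtain vectors $v_r$, $r\in\Z^2$, whose coordinates are polynomials on $X$ and which represent $P^*$ when $A=A^*$. Consider the following conditions, for all $r$ and all $s\neq s'$ in $S$:
\begin{itemize}
\item[(i)] $v_{r+s}$ and $v_{r+s'}$ are independent;
\item[(ii)] $v_{r-s+a},v_{r-s+b},v_{r-s'+a},v_{r-s'+b}$ have rank at least $3$;
\item[(iii)] the $v_r$ span $\R^{D+1}$.
\end{itemize}
Each instance holds at $A^*$, and so follows from the nonvanishing of a minor that is nonzero at $A^*$. Hence all of them hold for generic $A$.

For such $A$, condition (i) and Lemma \ref{lemprop} show by induction that the array of points $P_r=[v_r]$ stays flat as rows are added. So the points $P_{r+s}$, $s\in S$, are distinct and lie on a line $L_r$. By (ii) and (iii) we have a $Y$-mesh. It is recovered from $A$ by \eqref{eqF} and \eqref{eqG}, so $A$ spans $\RP^D$. Finally, $F$ and $G$ are given by rational formulas, and they are inverse bijections of the generic set of those $A$ that extend to $Y$-meshes. Thus $F$ is birational, and it is an $S$-map.
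\end{proof}

\section{The convex relation} \label{secrel}
Put $M=D(S)+1$. For an integer $n$ write $n^+=\max(n,0)$ and $n^-=\max(-n,0)$. Let $\pi:\Z^S\to\Z^2\times\Z$ send the basis vector indexed by $s$ to $(s,1)$. It is onto, because the differences of $S$ generate $\Z^2$.

\begin{lem} \label{lemarea}
The kernel of $\pi$ is generated by a vector $(n_s)_{s\in S}$, and
\begin{equation} \label{eqrel}
\sum_s n_s^+s=\sum_s n_s^-s,\qquad \sum_s n_s^+=\sum_s n_s^-=M.
\end{equation}
\end{lem}

\begin{proof}
The signed $3\times3$ minors $n_s$ of $\pi$ form a vector in the kernel. Since $\pi$ is onto, the kernel has rank one and the minors are coprime, so this vector is a generator. It remains to show that $\sum|n_s|=2M$. Now $|n_s|$ is twice the area of the triangle on $S\setminus\{s\}$, and these four triangles cover the convex hull of $S$ twice. Indeed, they form either the two triangulations of a quadrilateral, or a triangle and its subdivision at the fourth point.
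\end{proof}

\section{Realizability} \label{secreal}
For $T\subseteq\Z^2$, let $kT$ be the set of sums of $k$ elements of $T$, with repetition allowed and $0T=\{0\}$. A \emph{$k$-fractal} is a translate of $kS$.

\subsection{The upper bound}
\begin{prop} \label{propupper}
The points of a $Y$-mesh of type $S$ span a subspace of dimension at most $M-1$.
\end{prop}

\begin{proof}
Translating $S$ only reindexes the lines, so we may assume that $0\in S$ and $n_0>0$. Put $T=S\setminus\{0\}$, and let $V_k$ be the span of the $P_r$ with $r\in kS$. Then $V_0$ is a point and $kS=(k-1)S\cup kT$ for $k\geq1$. We claim that
\begin{equation} \label{eqstep}
V_k=\join{V_{k-1}}{P_x}\qquad\text{for every } x\in kT.
\end{equation}
Let $r\in(k-1)T$ and $s,s'\in T$. The point $P_r$ is in $V_{k-1}$, and $P_{r+s'}$ is on the line $L_r=\join{P_r}{P_{r+s}}$. So a subspace containing $V_{k-1}$ and $P_{r+s}$ also contains $P_{r+s'}$. Changing the summands of $x$ one at a time reaches all of $kT$, which proves \eqref{eqstep}. In particular $\dim V_{M-1}\leq M-1$.

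Let $x_0$ be the common value of the two sides of the first equation in \eqref{eqrel}. The left side has $0$ among its $M$ summands and the right side does not. So $x_0\in(M-1)S\cap MT$, and for $k\geq M$ and $s\in T$ we get
\begin{displaymath}
x=x_0+(k-M)s\in(k-1)S\cap kT.
\end{displaymath}
For this $x$, equation \eqref{eqstep} reads $V_k=V_{k-1}$. Hence $\dim V_k\leq M-1$ for all $k$.

The same bound holds for every fractal, by translating the mesh. Since $T$ generates $\Z^2$, adding a large multiple of $\sum_{s\in T}s$ moves any finite subset of $\Z^2$ into some $kS$. So every finite set of points of the mesh spans a subspace of dimension at most $M-1$, and the result follows.
\end{proof}

\subsection{An explicit $Y$-mesh}
\begin{prop} \label{propmodel}
For $2\leq D\leq M-1$ there is a $Y$-mesh of type $S$ and dimension $D$ in which every $k$-fractal spans a subspace of dimension $\min(k,D)$.
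\end{prop}

\begin{proof}
Choose distinct primes $\xi_s$ for $s\in S$, put $f_s=1+\xi_st\in\R[t]$, and let
\begin{displaymath}
p=\prod_s f_s^{n_s^+}-\prod_s f_s^{n_s^-}.
\end{displaymath}
The two products have degree $M$ and different leading coefficients, so $\deg p=M$. If $n_s\neq0$ then $f_s$ divides exactly one of the products, and so does not divide $p$. If $n_s=0$ then $p$ does not depend on $\xi_s$, and we choose this prime last so that again $f_s\nmid p$.

Since $p(0)=0$, we can write $p/t$ as a product of real factors of degree one or two. Some partial product has degree $D$ or $D+1$. Multiplying it by $t$ in the first case, we get a real divisor $q$ of $p$ of degree $D+1$. Let
\begin{displaymath}
E=\R[t]/(q),
\end{displaymath}
and identify the projectivization of $E$ with $\RP^D$. Let $E_k\subseteq E$ be the image of the polynomials of degree at most $k$. It has dimension $\min(k,D)+1$.

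The $f_s$ are units of $E$, and $\prod_s f_s^{n_s}=1$ in $E$. By Lemma \ref{lemarea}, there is therefore a homomorphism $\chi:\Z^2\times\Z\to E^\times$ with $\chi(s,1)=f_s$ for all $s\in S$. Define
\begin{displaymath}
P_r=[\chi(r,1)],\qquad L_r=[\chi(r,0)E_1].
\end{displaymath}
The points $P_{r+s}=[\chi(r,0)f_s]$ lie on $L_r$. They are distinct because no two of the $f_s$ are proportional.

Next, $L_{r-s}=[\chi(r,1)f_s^{-1}E_1]$. If $L_{r-s}=L_{r-s'}$, then $f_s\equiv f_{s'}g\pmod q$ for some $g$ of degree at most $1$. As $\deg q\geq3$, this is an equality of polynomials, so $s=s'$.

Finally, the points of the fractal $r+kS$ are represented by the vectors
\begin{displaymath}
\chi(r+s_1+\cdots+s_k,1)=\chi(r,1-k)f_{s_1}\cdots f_{s_k},
\end{displaymath}
which span $\chi(r,1-k)E_k$. This gives the dimension of each fractal, and the case $k=D$ shows that the mesh spans $\RP^D$.
\end{proof}

\begin{ex}
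The pentagram map has $a=(0,0)$, $b=(2,0)$, $c=(0,1)$, $d=(1,1)$. The relation is $a+2d=b+2c$, so $M=3$. In the upper bound, $x_0=(2,2)$ equals both $d+d$ and $b+c+c$, and the chain stops at the plane $V_2$. For the construction we can take
\begin{displaymath}
q=p=(1+2t)(1+7t)^2-(1+3t)(1+5t)^2=3t+22t^2+23t^3,
\end{displaymath}
and then $P_{i,j}=[f_a(f_d/f_c)^i(f_c/f_a)^j]$.
\end{ex}

\subsection{Proof of Theorem \ref{thmmain}}
Recall that $M-1=D(S)$. Part (2) is Proposition \ref{propupper}. If $2\leq D\leq D(S)$, then Proposition \ref{propmodel} supplies the mesh required by Proposition \ref{propreduce}, and part (1) follows. \qed

\begin{rmk}
A $Y$-mesh is called \emph{$D$-generic} in \cite{GP} if each $k$-fractal with $k\leq D$ spans a subspace of dimension $k$. Conjecture 7.9 of that paper predicts that $D$-generic meshes of dimension $D$ exist in all the dimensions allowed by Theorem \ref{thmmain}. Proposition \ref{propmodel} proves this.
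\end{rmk}

\section{Irreducibility} \label{secirr}
Keep $2\leq D\leq D(S)$. The conditions used in Proposition \ref{propreduce} all hold at $A^*$, so they are consistent. We now check that they are also consistent with any other generic conditions on $X$. In other words, the theorem describes the whole of $X$ and not only one component. We use a one-sided form of the ordering idea in \cite[Section 5]{GP} and, as in \cite{AGPR}, take the coefficients of linear relations as parameters.

\begin{lem} \label{lemlead}
There is a linear function $\phi:\R^2\to\R$ that has a unique maximum point $\ell(I)$ on each stencil $I$, and for which $I\mapsto\ell(I)$ is injective.
\end{lem}

\begin{proof}
Translate so that $a=0$, and hence $d_2=m$. The stencils are
\begin{displaymath}
I_r=\begin{cases}
r+\{0,b,c\}, & 0<r_2\leq m-c_2,\\
r+\{d,b,c\}, & -b_2<r_2\leq 0,\\
r+\{d,b+d,c,b+c\}, & -c_2<r_2\leq -b_2.
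\end{cases}
\end{displaymath}
The indices $r$ fill $m$ consecutive rows, so they are distinct modulo $\Z d$. Take $\phi\neq0$ with $\phi(d)=0$. Up to the sign of $\phi$, either $\phi(b),\phi(c)$ are both negative, or exactly one is positive. Let $e=0$ in the first case, and let $e$ be whichever of $b,c$ has the positive value in the second. In each of the three shapes, $\phi$ is largest at the entry $e$ or $e+d$, and the only possible tie is with $b+c$. A small perturbation of $\phi$ breaks this tie against $b+c$. Then $\ell(I_r)\equiv r+e\pmod{\Z d}$, so $\ell$ is injective.
\end{proof}

\begin{prop}
Given polynomials $g_1,g_2,\ldots$, none identically zero on $X$, there is a point of $X$ at which none of them vanishes.
\end{prop}

\begin{proof}
For real numbers $\kappa=(\kappa_{I,u})$, let $Z(\kappa)$ be the vector space of families $(v_u)_{u\in R}$ in $\R^{D+1}$ that satisfy
\begin{equation} \label{eqsystem}
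v_{\ell(I)}=\sum_{u\in I\setminus\{\ell(I)\}}\kappa_{I,u}v_u\qquad\text{for every stencil } I.
\end{equation}
Each point of $X$ lifts to some $Z(\kappa)$. For each single vertex and each nonempty proper subset of a stencil, add to the list $g_i$ a maximal minor of the corresponding vectors that is nonzero at $A^*$. Then an element of $Z(\kappa)$ at which no $g_i$ vanishes represents a point of $X$. Fix $\kappa$ algebraically independent over the countable field generated by the coefficients of the $g_i$.

We claim that no $g_i$ vanishes identically on $Z(\kappa)$. Let $W$ be the finite set of vertices on which $g_i$ depends. The linear consequences of \eqref{eqsystem} that involve only $W$ form a finite dimensional space, so they all follow from a finite subsystem $\Sigma$. By linear algebra, any solution of $\Sigma$ agrees on $W$ with an element of $Z(\kappa)$. By Lemma \ref{lemlead}, we can solve $\Sigma$ for its left sides in order of increasing $\phi$, leaving the other vectors free. This turns $g_i$ into a polynomial in the free vectors and the coefficients of $\Sigma$. That polynomial is nonzero, since $g_i$ is nonzero somewhere on $X$. It stays nonzero when our algebraically independent $\kappa$ is substituted, which proves the claim.

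Restricting to lines shows that the zero set of each $g_i$ is nowhere dense in $Z(\kappa)$. As $Z(\kappa)$ is closed in a countable product of copies of $\R$, the Baire category theorem completes the proof.
\end{proof}

\end{document}
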